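\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\MF}{\mathit{MF}}
\newcommand{\HH}{\mathit{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\begin{document}

\title{A short proof of the generation criterion in curved string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we give an elementary proof of Pomerleano's generation theorem for curved deformations of the chains on a based loop space. The theorem is of interest because smooth and proper Calabi-Yau categories are the input for the construction of two-dimensional field theories by Kontsevich and Soibelman \cite{KS}, and these properties are checked on a generator. The model is the Landau-Ginzburg case, where Dyckerhoff \cite{Dyckerhoff} proved the following:

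\begin{thm}
If $w\in(x_1,\ldots,x_n)\subset\C[[x_1,\ldots,x_n]]$ has an isolated singularity, then the stabilization of the residue field split-generates the category of matrix factorizations of $w$.
\end{thm}

The power series ring is a completion of the homology of the based loop space of a torus. Pomerleano \cite{PomI,PomII} replaces the torus by a simply connected manifold $\mathcal{Q}$ with a pure Sullivan model. Then $C_*(\Omega\mathcal{Q})$ has a model $\A$ which is finite over a central polynomial ring $\C[u_1,\ldots,u_m]$. A potential $w$ in this ring determines a $\C((t))$-linear category $\MF(\A,w)$, and he asks:

\begin{quest}\label{quest}
For which $w$ does the trivial module $\C$ generate $\MF(\A,w)$?
\end{quest}

His answer \cite[Theorem 4.1]{PomII} is that it does so whenever the Hochschild cohomology of $\MF(\A,w)$ is finite over $\C((t))$. His proof, sketched earlier in \cite{PomI}, is the only one we know of in this setting. It passes to the Ind-completion, builds local cohomology as a colimit of Koszul complexes, identifies each object with its local cohomology, and then uses compactness to return to a finite stage.

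For commutative rings the corresponding theorem has several proofs; see Schoutens \cite{Schoutens} and Keller, Murfet and Van den Bergh \cite[Proposition A.2]{KMV}. The shortest route, and the closest to ours, is the one taken by Dao and Takahashi \cite{DT}; see also \cite{Takahashi,Liu,ET}. It has two halves. One first proves that the maximal ideal acts nilpotently on the singularity category. One then splits each object off its Koszul complex on a sequence of annihilators, using the fact that the cone of a zero map is a direct sum.

Both routes need the $u_i$ to act nilpotently. For $\MF(\A,w)$ this is not a formal consequence of finiteness, because $t$ and $u_i$ have degrees of opposite signs (Remark \ref{rem:nilp}). Our observation is that this half of the argument can be omitted. \emph{Any} homogeneous relation between $u_i$ and $t$ can be normalized to read
$$u_i^a+t\,q(u_i,t)=0,$$
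and $t$ acts by zero on the homology of every module. The left side is thus zero as a morphism of matrix factorizations, while on homology it is $u_i^a$. Its cone contains the given object as a summand and has homology which is finite over one variable fewer, and we conclude by induction. The splitting of the cone is the standard device from the papers just cited. We need neither nilpotence nor a chain-level model of Hochschild cohomology, and we do not use Ind-completions, local cohomology or compactness.

Section 2 fixes conventions. In section 3 we define the categories and verify the two properties of $t$ that we use. Section 4 contains the proof. Section 5, which is not needed for the theorem, shows that the same argument gives a necessary and sufficient condition in Question \ref{quest} and applies equally to bimodules.

\section{Background and conventions}

We work over $\C$, with homological gradings and the Koszul sign rule. The shift $\Sigma$ raises degrees by one, and $H(M)$ is the total homology of $M$. For a dg-algebra $R$, we write $D(R)$ for the derived category of left dg-modules. The symbols $\Hom$ and $\End$ denote graded spaces of morphisms of all degrees in the relevant triangulated category.

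For an object $O$ of a triangulated category, $\langle O\rangle$ is the smallest triangulated subcategory which contains $O$ and is closed under direct summands. We say that $O$ \emph{generates} if $\langle O\rangle$ is the whole category. A dg-module is \emph{perfect} if it lies in $\langle R\rangle\subset D(R)$. We recall one standard fact, with its proof.

\begin{lem}\label{lem:finite}
Let $R$ be a dg-algebra concentrated in degrees $\geq 0$, with $H_0(R)=\C$. Every dg-module $M$ with $\dim_\C H(M)<\infty$ lies in $\langle\C\rangle\subset D(R)$.
\end{lem}

Let $\tau_{\geq k}M$ consist of the cycles of degree $k$ and all elements of higher degree. It is a dg-submodule, and $\tau_{\geq k}M/\tau_{\geq k+1}M$ maps quasi-isomorphically onto $H_k(M)$, a finite sum of copies of $\Sigma^k\C$. The submodule $\tau_{\geq k}M$ is acyclic for $k\gg0$ and quasi-isomorphic to $M$ for $k\ll0$. The lemma follows by descending induction on $k$. \qed

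\section{Pure Sullivan algebras and curved modules}

We take the setting and definitions from \cite[Sections 3 and 4]{PomII}. Let
$$\mathcal{B}=\C[x_1,\ldots,x_n]\otimes\textstyle\bigwedge(\beta_1,\ldots,\beta_m),\qquad dx_k=0,\quad d\beta_i=f_i(x_1,\ldots,x_n),$$
be a simply connected minimal pure Sullivan algebra with finite dimensional cohomology. Its Koszul dual $\A$ is given as a strictly unital $A_\infty$ algebra with zero differential on
$$S\otimes\textstyle\bigwedge(\xi_1,\ldots,\xi_n),\qquad S=\C[u_1,\ldots,u_m],$$
all of whose products are $S$-multilinear. The $u_i$ have positive even degrees and the $\xi_k$ have positive odd degrees.

In order to use ordinary tensor products, we make the usual replacement of $\A$ by a dg-algebra. The Yoneda morphism from $\A$ to the dg-algebra of its $S$-multilinear $A_\infty$ endomorphisms as a right module is an $S$-linear quasi-isomorphism, since inserting the unit contracts its cone. We take $\tau_{\geq0}$ of this dg-algebra and continue to call it $\A$. This does not change the derived categories below. We will use only the following properties:
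\begin{enumerate}[(i)]
\item $\A$ is concentrated in degrees $\geq0$ and $H_0(\A)=\C$.
\item $S$ maps to the central cycles of $\A$, and $H(\A)$ is finitely generated over $S$.
\item $\C$ is perfect over $\A$.
\end{enumerate}
The last one expresses the finite dimensionality of $\End_{D(\A)}(\C)\cong H(\mathcal{B})$. Since $S$ is Noetherian, (ii) implies that $H(M)$ is finitely generated over $S$ for every perfect $\A$-module $M$.

Let $w\in(u_1,\ldots,u_m)\subset S$ be homogeneous of degree $2j-2$, with $j\geq1$. (A non-zero constant $w$ would give the zero category.) Adjoin a graded central variable $e$ of degree $2j-1$:
$$\A_0=\A[e],\qquad e^2=0,\quad de=w.$$
A dg-module over $\A_0$ is a dg-module over $\A$ with an $\A$-linear operator $e$ such that $e^2=0$ and $[d,e]=w$. The algebra $\A_0$ satisfies the hypotheses of Lemma \ref{lem:finite}.

\begin{defn}
$\Pre(\A,w)$ is the full subcategory of $D(\A_0)$ whose objects are perfect over $\A$.
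\end{defn}

The parameter $t$ acts by convolution, as in \cite{Preygel} and \cite[Section 3]{PomII}. Explicitly, let $\Lambda=\C[\alpha]/\alpha^2$, with $\alpha$ of degree $2j-1$ and zero differential. For an $\A_0$-module $M$, let $\A$ act on the complex $\Lambda\otimes M$ through the second factor, and let $e$ act by $\alpha\otimes1+1\otimes e$. We obtain a functorial exact sequence of $\A_0$-modules
\begin{equation}\label{eq:t}
0\longrightarrow\Sigma^{2j-1}M=\C\alpha\otimes M\longrightarrow\Lambda\otimes M\longrightarrow M\longrightarrow0,
\end{equation}
and $t\colon M\to\Sigma^{2j}M$ is its connecting morphism. Thus $t$ has degree $-2j$ and commutes with all morphisms. As in \cite{PomII}, the rings $\C[[t]]$ and $\C((t))$ are understood in the graded sense. Their underlying graded rings are $\C[t]$ and the graded field $\C[t,t^{-1}]$.

\begin{lem}\label{lem:zero}
The morphism $t$ induces the zero map on $H(M)$.
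\end{lem}

Indeed, \eqref{eq:t} splits as a sequence of complexes. \qed

\begin{defn}
$\MF(\A,w)$ is the extension of scalars of $\Pre(\A,w)$ from $\C[[t]]$ to $\C((t))$. It has the same objects, the functor $\Pre(\A,w)\to\MF(\A,w)$ is exact, and
$$\Hom_{\MF}(M,N)=\Hom_{\Pre}(M,N)[t^{-1}].$$
\end{defn}

Passing to the idempotent completion makes no difference to generation. We write $\C$ also for the image of the trivial module, which is denoted $\C((t))$ in \cite[Theorem 4.1]{PomII}.

The same definitions apply to $\A\otimes\A^{op}$ with the potential $w\otimes1-1\otimes w$. We call modules over $(\A\otimes\A^{op})_0$ \emph{curved bimodules}. The diagonal $\A$, with $e=0$, is one of them, and by definition
$$\HH^*(\MF(\A,w))=\End_{D((\A\otimes\A^{op})_0)}(\A)[t^{-1}].$$
Multiplication by $u_i$ gives an element of this algebra, and also an endomorphism of each $\A_0$-module. Relations pass from the diagonal to modules by tensoring, as in the classical use of the Noether different (see \cite{IT}):

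\begin{lem}\label{lem:action}
For each object $M$ of $\MF(\A,w)$ there is a homomorphism of graded $\C((t))$-algebras
$$\HH^*(\MF(\A,w))\longrightarrow\End_{\MF}(M)$$
which sends $u_i$ to $u_i$.
\end{lem}

We may take $M$ to be semi-free over $\A_0$, and hence over $\A$. For a curved bimodule $X$, give $X\otimes_\A M$ the operator $e\otimes1+1\otimes e$. It squares to zero, and its commutator with $d$ sends $x\otimes y$ to
$$(wx-xw)\otimes y+x\otimes wy=wx\otimes y.$$
So $X\otimes_\A M$ is an $\A_0$-module. The functor $-\otimes_\A M$ preserves quasi-isomorphisms, sends the diagonal to $M$, and sends multiplication by $u_i$ to multiplication by $u_i$. Since $(\Lambda\otimes\A)\otimes_\A M=\Lambda\otimes M$, it carries the sequence \eqref{eq:t} for the diagonal to the sequence \eqref{eq:t} for $M$, and hence $t$ to $t$. Take the induced map on endomorphisms and invert $t$. \qed

\section{The generation criterion}

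We can now prove Pomerleano's theorem.

\begin{thm}\label{thm:main}
Suppose that $\HH^*(\MF(\A,w))$ has finite dimension over $\C((t))$. Then $\MF(\A,w)=\langle\C\rangle$.
\end{thm}

Put $S_i=\C[u_1,\ldots,u_i]$. We prove the following by induction on $i$:
\begin{center}
\emph{if $M\in\Pre(\A,w)$ and $H(M)$ is finitely generated over $S_i$,\\ then $M$ lies in $\langle\C\rangle\subset\MF(\A,w)$.}
\end{center}
The case $i=0$ follows from Lemma \ref{lem:finite}, and the case $i=m$ is the theorem.

Let $i\geq1$ and write $u=u_i$. The powers of $u$ in $\HH^*(\MF(\A,w))$ are linearly dependent over $\C((t))$. By Lemma \ref{lem:action}, some non-zero homogeneous polynomial $p(u,t)$ therefore vanishes in $\End_{\MF}(M)$. As $t$ is invertible there, we may assume that $t$ does not divide $p$. Then $p(u,0)$ is non-zero and homogeneous, so after rescaling
$$p=u^a+t\,q(u,t),\qquad a\geq0.$$

Regard $p$ as a morphism $\Sigma^{a|u|}M\to M$ in $\Pre(\A,w)$, and let $N$ be its cone. In $\MF(\A,w)$ this morphism is zero, so there $M$ is a direct summand of $N$.

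On homology, $p$ acts as $u^a$ by Lemma \ref{lem:zero}. This gives an exact sequence of $S$-modules
$$0\longrightarrow H(M)/u^aH(M)\longrightarrow H(N)\longrightarrow\Sigma^{a|u|+1}\ker\bigl(u^a|_{H(M)}\bigr)\longrightarrow0.$$
As $S_i$ is Noetherian, the outer terms are finitely generated over $S_i/(u^a)$, and hence over $S_{i-1}$. So $H(N)$ is finitely generated over $S_{i-1}$. By induction $N$ lies in $\langle\C\rangle$, and so does its summand $M$. \qed

By Morita theory for dg-categories \cite{Keller}, the conclusion can be restated as follows: $\C$ is a compact generator of the Ind-completion of $\MF(\A,w)$, and this Ind-completion is the derived category of right modules over the endomorphism dg-algebra of $\C$.

\begin{rem}\label{rem:nilp}
An element of positive degree in a finite dimensional graded $\C((t))$-algebra need not be nilpotent. An example is $u$ in $\C((t))[u]/(u-tu^2)$, with $|u|=2j$. To run the local cohomology argument of \cite{PomII}, or to split $M$ off a Koszul complex on powers of the $u_i$, one must exclude such relations. For instance, one can construct a $t$-adically complete model of the Hochschild complex and invert $1-tu$ in it. In the proof above, $u-tu^2$ serves just as well as a power of $u$.
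\end{rem}

\section{Comments on the finiteness condition}

Say that $u_i$ is \emph{algebraic on} $M$ if some non-zero homogeneous polynomial $p(u_i,t)$ vanishes in $\End_{\MF}(M)$. Hochschild cohomology entered the proof only to supply such a polynomial, and the polynomial was allowed to depend on $M$. This leads to a complete answer to Question \ref{quest}.

\begin{thm}\label{thm:iff}
For any $\A$ and $S$ satisfying {\rm(i)--(iii)}, the following are equivalent:
\begin{enumerate}[(a)]
\item Each $u_i$ is algebraic on each object of $\MF(\A,w)$.
\item $\C$ generates $\MF(\A,w)$.
\item $\MF(\A,w)$ is proper, that is, every $\Hom_{\MF}(M,N)$ has finite dimension over $\C((t))$.
\end{enumerate}
\end{thm}

The induction in section 4 shows that (a) implies (b). Linear dependence of the powers of $u_i$ shows that (c) implies (a).

Assume (b). To prove (c), it is enough to show that $E=\End_{\Pre}(\C)$ is finitely generated over $\C[t]$. For $M=\C$ the middle term of \eqref{eq:t} is $\A_0\otimes_\A\C$. Applying $\Hom_{\Pre}(-,\C)$ therefore embeds $E/tE$ in
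$$\Hom_{D(\A_0)}(\A_0\otimes_\A\C,\C)=\End_{D(\A)}(\C),$$
which is finite dimensional by (iii). Moreover $E$ vanishes in positive degrees, because the bar resolution of $\C$ over $\A_0$ lies in degrees $\geq0$. Since $t$ has negative degree, descending induction on the degree shows that lifts of a homogeneous basis of $E/tE$ generate $E$. \qed

The discussion of smoothness in \cite[Section 4]{PomII} rests on generation for curved bimodules. This also follows, with no need to compute the Hochschild cohomology of the bimodule category.

\begin{cor}
Under the hypothesis of Theorem \ref{thm:main}, $\C$ generates
$$\MF(\A\otimes\A^{op},w\otimes1-1\otimes w).$$
\end{cor}

The algebra $\A\otimes\A^{op}$ satisfies (i)--(iii) with respect to $S\otimes S$. Let $X$ be a semi-free curved bimodule. The proof of Lemma \ref{lem:action} applies to the two endofunctors $-\otimes_\A X$ and $X\otimes_\A-$ of curved bimodules. Both send the diagonal to $X$ and $t$ to $t$, and they send $u_i$ to $u_i\otimes1$ and to $1\otimes u_i$ respectively. Hence all $2m$ variables of $S\otimes S$ are algebraic on $X$, and Theorem \ref{thm:iff} applies. \qed

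\begin{thebibliography}{99}

\bibitem{DT} H. Dao and R. Takahashi, \emph{Upper bounds for dimensions of singularity categories}, C. R. Math. Acad. Sci. Paris 353 (2015); arXiv:1203.1683.

\bibitem{Dyckerhoff} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem{ET} \"O. Esentepe and R. Takahashi, \emph{Annihilators and decompositions of singularity categories}, arXiv:2306.13223.

\bibitem{IT} S. B. Iyengar and R. Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. (2016); arXiv:1404.1476.

\bibitem{Keller} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011); arXiv:0803.0720.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in Homological Mirror Symmetry, Lecture Notes in Phys. 757, Springer, 2009.

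\bibitem{Liu} J. Liu, \emph{Annihilators and dimensions of the singularity category}, arXiv:2202.09584.

\bibitem{PomI} D. Pomerleano, \emph{Curved String Topology and Tangential Fukaya Categories}, arXiv:1111.1460.

\bibitem{PomII} D. Pomerleano, \emph{Curved String Topology and Tangential Fukaya Categories II}, arXiv:1208.4881.

\bibitem{Preygel} A. Preygel, \emph{Thom-Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.

\bibitem{Schoutens} H. Schoutens, \emph{Projective dimension and the singular locus}, Comm. Algebra 31 (2003), 217--239.

\bibitem{Takahashi} R. Takahashi, \emph{Reconstruction from Koszul homology and applications to module and derived categories}, Pacific J. Math. 268 (2014); arXiv:1210.1982.

\end{thebibliography}

\end{document}
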